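\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Bl}{\lambda_{Bl}}
\newcommand{\lteta}{\eta^{(2)}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Casson--Gordon invariants and $L^2$--eta--invariants]
{Casson--Gordon invariants and the vanishing of metabelian $L^2$--eta--invariants}
\author{Claude}
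\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl proved that the metabelian $L^2$--eta--invariant sliceness obstruction of Cochran, Orr and
Teichner vanishes whenever his ribbonness obstruction does. We study when the Casson--Gordon
sliceness obstruction is already enough. For algebraically slice knots with cyclic rational
Alexander module we give a necessary and sufficient condition on the Alexander polynomial. The same
condition settles the question for all Alexander modules if one uses Gilmer's form of the hypothesis,
or first--order signatures in the conclusion. The condition can fail in the absence of cyclotomic
factors, and an example shows that cyclicity cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot and let $M_K$ be the manifold obtained from it by
$0$--surgery. One calls $K$ slice if it is the boundary of a smooth disk in $D^4$, and ribbon if the
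radial function on the disk can be taken to have no local maxima. Slice knots have metabolic Seifert
forms, that is, they are algebraically slice.

There are two standard ways of using metabelian covers of $M_K$ to go beyond the Seifert form.
Casson and Gordon \cite{CG86} use characters of prime power order on the homology of cyclic covers of
prime power degree. Cochran, Orr and Teichner \cite{COT03} use $L^2$--eta--invariants for
torsion--free metabelian groups.

Friedl \cite{F05} showed that the second obstruction vanishes if his metabelian eta--invariant
ribbonness obstruction vanishes. This hypothesis involves cyclic covers of all degrees, and one
metabolizer of the Blanchfield pairing which works for all of them. The Casson--Gordon obstruction
only involves prime power degrees, with unrelated metabolizers. In general it is not enough, by
examples of Taehee Kim \cite{K04}. These have a cyclotomic Alexander polynomial for which all prime
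power branched covers are homology spheres (cf.\ \cite{Li02}). In the other direction Cooper
\cite{C82} averaged signatures at $p$--th roots of unity, and obtained for genus one slice knots the
integral condition which was later derived from $L^2$--signatures. Gilmer and Livingston \cite{GL13}
explain how this follows from Casson--Gordon theory.

One might therefore guess that cyclotomic factors are the only problem. We show that this is wrong,
and we find the correct condition. Let $g(k)$ be the greatest common divisor of the resultants of
$t^k-1$ with the irreducible factors of the Alexander polynomial. Fix a non--zero metabolic
Blanchfield pairing whose rational module is cyclic. We prove that the vanishing of the
Casson--Gordon obstruction implies the vanishing of the metabelian $L^2$--obstruction, for all knots
with this pairing, \emph{if and only if $g(k)$ is unbounded as $k$ runs through the prime powers}.
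Two variants of this equivalence hold with no assumption on the module (theorem \ref{mainthm}). The
condition is satisfied if the polynomial is $f(t)f(t^{-1})$ with $f$ irreducible and not cyclotomic.
It fails for a polynomial of degree six which has no roots on the unit circle. For non--cyclic modules
there is a second phenomenon: the implication fails for the pairing of the sum of two figure--eight
knots, although $g$ is unbounded (theorem \ref{examplethm}). We do not determine all the non--cyclic
pairings for which this happens.

Sections \ref{sectioneta} and \ref{sectionltwo} fix notation and recall the unitary and the
$L^2$--obstructions. In section \ref{sectionmain} we state the results and prove the vanishing
statements. Section \ref{sectionexamples} contains the constructions which show that they are sharp.

\section{Unitary eta--invariants and the Casson--Gordon obstruction}\label{sectioneta}

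For a closed oriented $3$--manifold $M$ and a unitary representation $\alpha$ of $\pi_1(M)$ we write
$\eta(M,\alpha)$ for the reduced eta--invariant. By \cite{APS75}, if $(M,\alpha)=\partial(W,\alpha)$
then
\begin{equation}\label{aps}
\eta(M,\alpha)=\sign_\alpha(W)-\dim(\alpha)\sign(W).
\end{equation}

\subsection{Alexander modules and linking pairings}
Let $\La=\Z[t,t^{-1}]$, $H=H_1(M_K;\La)$ and $H_\Q=H\otimes\Q$, and let $\Delta$ be the Alexander
polynomial. The module $H$ is finitely generated, $\Z$--torsion free and annihilated by $\Delta$. It
carries the Blanchfield pairing $\Bl\colon H\times H\to\Delta^{-1}\La/\La$. A submodule $N$ is
\emph{isotropic} if $N\subset N^\perp$ and a \emph{metabolizer} if $N=N^\perp$. It is
\emph{saturated} if $H/N$ is $\Z$--torsion free. Saturated submodules of $H$ correspond to submodules
of $H_\Q$. The pairing has a metabolizer exactly when $K$ is algebraically slice \cite{K75}. In that
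case it is also the pairing of a ribbon knot: realize a metabolic Seifert matrix by a surface in which
the bands of the metabolizer form an unlink.

For $f\in\La$ put $R_k(f)=|\prod_{\zeta^k=1}f(\zeta)|$. Let $k$ be a prime power. If $f(1)=\pm1$ then
$R_k(f)$ is non--zero and is the order of $\La/(f,t^k-1)$. The module $H_k=H/(t^k-1)H$ is the homology
of the $k$--fold branched cover. It has order $R_k(\Delta)$ and carries a non--singular linking
pairing $\lambda_k$. This pairing is determined by $\Bl$: the image of $\Bl(x,y)$ in
\begin{equation}\label{linking}
(\Delta^{-1}\La/\La)/(t^k-1)\ \subset\ (\Q/\Z)[t]/(t^k-1)
\end{equation}
has the numbers $\lambda_k(x,t^jy)$ as its coefficients, up to sign and order. Metabolizers for
$\lambda_k$ are always taken to be $\La$--submodules.

\subsection{Metabelian eta--invariants}
Put $G=\Z\ltimes H$ and let $\varphi\colon\pi_1(M_K)\to G$ be the map onto the maximal metabelian
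quotient. Let $k\geq1$, let $z\in S^1$ and let $\chi\colon H\to S^1$ be a character with
$\chi\circ t^k=\chi$. As in \cite{F04} we define a representation of $G$ by
\[
\alpha_{(k,z,\chi)}(n,h)=(zS)^n\diag\big(\chi(h),\chi(th),\dots,\chi(t^{k-1}h)\big),
\]
where $S$ permutes the standard basis of $\C^k$ cyclically. We abbreviate
\[
\eta_K(k,z,\chi)=\eta(M_K,\alpha_{(k,z,\chi)}\circ\varphi).
\]
This number does not change if $\chi$ is replaced by $\chi\circ t$.

\begin{definition}
Let $k$ be a prime power. The knot $K$ has \emph{zero Casson--Gordon obstruction in degree $k$} if
$\lambda_k$ has a metabolizer $P_k$ such that $\eta_K(k,z,\chi)=0$ for all transcendental $z$ and all
characters $\chi$ of $H_k/P_k$ of prime power order. It has \emph{zero Casson--Gordon obstruction} if
this holds for all prime powers $k$.

The knot $K$ has \emph{zero Gilmer obstruction} if $\Bl$ has a metabolizer $P$ such that the following
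holds for all but finitely many primes $p$. For all prime powers $k$, all transcendental $z$ and all
characters $\chi$ of $H_k$ of $p$--power order which vanish on $P$, we have $\eta_K(k,z,\chi)=0$.
\end{definition}

These are the signature versions of the obstructions in \cite{CG86} and \cite{G93}. The translation
into eta--invariants is given in \cite[section 5]{F04}. As in the theorem of Casson and Gordon, we do
not require $\alpha_{(k,z,\chi)}$ to be irreducible. Both obstructions vanish for slice knots; for the
second one see \cite[section 4]{GL13}.

Friedl's \emph{ribbonness obstruction} vanishes if the condition on $P$ holds for all primes $p$ and
all integers $k\geq1$. The image of $P$ in $H_k$ is a metabolizer for prime powers $k$
(cf.\ \cite[section 2]{F04}), so his condition implies both of the above.

\section{The metabelian $L^2$--obstruction}\label{sectionltwo}

Let $\lteta(M,\psi)$ be the reduced $L^2$--eta--invariant of a homomorphism
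$\psi\colon\pi_1(M)\to\Gamma$. We need the following facts.
\begin{enumerate}
\item The number $\lteta(M,\psi)$ depends only on $M$ and the kernel of $\psi$. If
$(M,\psi)=\partial(W,\psi)$, it equals $\sign^{(2)}(W,\psi)-\sign(W)$ (cf.\ \cite[section 5]{COT03}).
\item For fixed $M$ it is bounded independently of $\psi$ \cite{ChG85}.
\item Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index in $\Gamma$ with
trivial intersection, and let $W_i$ be the corresponding covers of a compact $4$--manifold $W$. Then
$\sign(W_i)/[\Gamma:\Gamma_i]$ converges to $\sign^{(2)}(W,\psi)$ \cite[theorem 0.1]{LS05}.
\end{enumerate}

For a saturated submodule $N\subset H$ we set
\[
\rho_K(N)=\lteta\big(M_K,\pi_1(M_K)\to\Z\ltimes H/N\big).
\]
For $x\in H_\Q$ let $x^\perp=\{h\in H\mid\Bl(x,h)=0\}$, where the pairing is extended to $H_\Q$. By
the first fact, $\rho_K(x^\perp)$ is the invariant denoted $\lteta(M_K,\beta_x)$ in \cite{F05}.

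\begin{definition}
The knot $K$ has \emph{zero metabelian $L^2$--obstruction} if there is a metabolizer
$P_\Q\subset H_\Q$ with $\rho_K(x^\perp)=0$ for all $x\in P_\Q$. The \emph{first--order signatures} of
$K$ are the numbers $\rho_K(N)$ with $N$ saturated and isotropic.
\end{definition}

The metabelian $L^2$--obstruction vanishes for slice knots, and more generally for $(1.5)$--solvable
knots \cite{COT03}. First--order signatures are due to Cochran, Harvey and Leidy. At least one of them
vanishes if $K$ is slice \cite[section 4]{CHL10}.

\section{Relation between Casson--Gordon invariants and $L^2$--eta--invariants}\label{sectionmain}

If $\Delta=1$ then all the obstructions vanish, so from now on $\Delta\neq1$. For a prime power $k$
define
\[
g(k)=\gcd\{R_k(f)\mid f\text{ an irreducible factor of }\Delta\}.
\]

\begin{theorem}\label{mainthm}
Fix a non--zero metabolic Blanchfield pairing $(H,\Bl)$, and consider the knots whose pairing is
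isometric to it. The following are equivalent.
\begin{enumerate}
\item The function $g$ is unbounded on the set of prime powers.
\item Every such knot with zero Gilmer obstruction has zero metabelian $L^2$--obstruction.
\item Every such knot with zero Casson--Gordon obstruction has a vanishing first--order signature.
\end{enumerate}
If $H_\Q$ is a cyclic $\Q[t,t^{-1}]$--module, for instance if $\Delta$ is square--free, then they are
also equivalent to the following.
\begin{enumerate}
\item[(4)] Every such knot with zero Casson--Gordon obstruction has zero metabelian
$L^2$--obstruction.
\end{enumerate}
\end{theorem}

Under condition (1) infinitely many suitable degrees are enough, and in the simplest case any
infinitely many will do.

\begin{corollary}\label{maincor}
Let $K$ be algebraically slice with $H_\Q$ cyclic, and let $\Delta=(f(t)f(t^{-1}))^n$ with $f$
irreducible and not cyclotomic. If $K$ has zero Casson--Gordon obstruction in infinitely many prime
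power degrees, then it has zero metabelian $L^2$--obstruction.
\end{corollary}

Neither the theorem nor the corollary remains true without cyclicity.

\begin{theorem}\label{examplethm}
There is a knot with the Blanchfield pairing of the sum of two figure--eight knots which has zero
Casson--Gordon obstruction and non--zero metabelian $L^2$--obstruction. Its Alexander polynomial
$(t^2-3t+1)^2$ satisfies condition {\rm(1)}.
\end{theorem}

\subsection{Approximation of $L^2$--eta--invariants}
The proof in \cite{F05} uses a tower of finite quotients of $p$--power order, on which the order of
$t$ cannot be kept a prime power. We will let $p$ vary, so our quotients do not form a tower. For
submodules of $H$ we write $N_i\to N$ if each $h\in H$ satisfies $h\in N_i\Leftrightarrow h\in N$ for
all large $i$. The compact group of characters of an abelian group $A$ is denoted by $\widehat A$.

\begin{theorem}\label{approxthm}
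Let $N\subset H$ be saturated and let $N_i\to N$ be submodules of finite odd index. Let $k_i\to\infty$
be integers with $(t^{k_i}-1)H\subset N_i$, and let $z_i\in S^1$ be arbitrary. Then
\[
\rho_K(N)=\lim_{i\to\infty}\frac{1}{k_i\,[H:N_i]}\sum_{\chi\in\widehat{H/N_i}}\eta_K(k_i,z_i,\chi).
\]
\end{theorem}

\begin{proof}
We first express all the terms through one hermitian matrix. Let $d$ be the endomorphism
$(n,h)\mapsto(n,2h)$ of $G$. In the Wang sequence
\[
\textstyle\bigwedge^3H_\Q\to H_3(G;\Q)\to\bigwedge^2H_\Q
\]
it acts by $8$ on the left and by $4$ on the right. Hence $d_*^2-12d_*+32$ is zero on $H_3(G;\Q)$.
Since $\Omega_3(G)\cong H_3(G)$, there are $r\geq1$ and a compact connected oriented $4$--manifold $W$
over $G$ with
\[
\partial W=r\,(M_K,d^2\varphi)\ \sqcup\ -12r\,(M_K,d\varphi)\ \sqcup\ 32r\,(M_K,\varphi).
\]
Triangulate $W$. Let $C$ be the matrix over $\Z G$ of the coboundary on $2$--cochains of
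$(W,\partial W)$, and let $B_0$ be the matrix of the cup product of such cochains, evaluated on the
fundamental cycle. Put
\[
B=\begin{pmatrix}B_0+B_0^*&C^*\\ C&0\end{pmatrix},
\]
a hermitian matrix over $\Z G$ of size $m$, say. For a unitary representation $\tau$ of $G$, the
signature of $\tau(B)$ equals that of $\tau(B_0+B_0^*)$ restricted to the kernel of $\tau(C)$. This is
$\sign_\tau(W)$. If $\tau\circ d\cong\tau$, then \eqref{aps} gives
\begin{equation}\label{onematrix}
21r\,\eta(M_K,\tau\circ\varphi)=\sign\tau(B)-\dim(\tau)\sign(W).
\end{equation}
This applies to $\tau_i=\bigoplus_\chi\alpha_{(k_i,z_i,\chi)}$, where $\chi$ runs over
$\widehat{H/N_i}$, because squaring permutes the characters of a group of odd order.

Next we remove the $z_i$. Choose $\ell$ such that $|n|\leq\ell$ for all $(n,h)$ which occur in $B$.
Conjugation by $\diag(1,z,\dots,z^{k-1})$ turns $zS$ into the matrix $S$ with its corner entry replaced
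by $z^k$. After this conjugation $\alpha_{(k,z,\chi)}(B)$ and $\alpha_{(k,1,\chi)}(B)$ differ in at
most $2\ell m$ columns, so their signatures differ by at most $4\ell m$. As $k_i\to\infty$, we may
assume that $z_i=1$. Then $\tau_i$ is the regular representation of $G_i=\Z/k_i\ltimes H/N_i$.

We now follow L\"uck's argument \cite{L94}. The matrices $\tau_i(B)$ are integral and symmetric, and
their norms are bounded by some $b\geq1$. Let $\mu_i$ be the counting measure on the eigenvalues,
divided by $|G_i|$. Its $n$--th moment is the sum of the coefficients, in the diagonal entries of
$B^n$, of the elements of $\ker(G\to G_i)$. For large $i$ these are the coefficients of the elements
of $N$. So the $\mu_i$ converge weakly to a measure which depends only on $B$ and $N$. The product of
the non--zero eigenvalues of $\tau_i(B)$ is a non--zero integer, whence
\[
\mu_i\{0<|x|<\epsilon\}\leq m\log b/\log(1/\epsilon)\qquad(0<\epsilon<1).
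\]
Approximating $\sgn$ by continuous odd functions, we see that $\sign\tau_i(B)/|G_i|$ converges. The
limit does not depend on the sequences $N_i$ and $k_i$.

It remains to evaluate the limit for one choice. Let $a$ be the leading coefficient of $\Delta$. Then
$H/N$ embeds in a free $\Z[1/a]$--module of finite rank. So we can take $N_i=N+p^iH$ for an odd prime
$p\nmid a$, together with suitable $k_i$ such that $k_i\mid k_{i+1}$. The kernels of the maps
$\Z\ltimes H/N\to G_i$ are nested and have trivial intersection. By the theorem of L\"uck and Schick,
the right hand side of \eqref{onematrix}, divided by $|G_i|$, tends to the $L^2$--eta--invariant of
$\partial W$ over $\Z\ltimes H/N$. Since $d$ is injective on this group, that invariant is
$21r\,\rho_K(N)$.
\end{proof}

\begin{remark}
Taking $N_i=N+p_iH$ with $p_i\to\infty$ recovers the main theorem of \cite{F05} for every knot, in a
stronger form. If all degrees $k$ are allowed, the hypothesis is only needed for characters with
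$\chi^p=1$, for infinitely many primes $p$. The conclusion is that $\rho_K(N)=0$ for every saturated
$N\supset P$.
\end{remark}

\subsection{Primes dividing the homology of prime power covers}

\begin{lemma}\label{boundedlemma}
For a fixed prime $p$, the power of $p$ dividing $R_k(\Delta)$ is bounded as $k$ runs through the
prime powers.
\end{lemma}

\begin{proof}
Extend the $p$--adic valuation to a valuation $v$ of $\overline\Q$. Then
$v(R_k(\Delta))=\sum_{\zeta^k=1}v(\Delta(\zeta))$. If $k$ is a power of $p$, all terms vanish since
$\Delta(1)=\pm1$. The roots of unity of order prime to $p$ inject into the residue field, so only
finitely many of them have $v(\Delta(\zeta))>0$. Those of prime power order have
$\Delta(\zeta)\neq0$.
\end{proof}

Since $g(k)$ divides $R_k(\Delta)$, it follows that if $g(k_i)\to\infty$, then the largest prime
factor of $g(k_i)$ tends to infinity.

\begin{lemma}\label{separationlemma}
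Let $A$ be a finitely generated $\La$--module which is $\Z$--torsion free and annihilated by $\Delta$,
and let $0\neq x\in A$. For all but finitely many primes $p$ the following holds. If $k$ is a prime
power and $p\mid g(k)$, then $x$ has non--zero image in the $p$--primary part of $A/(t^k-1)A$.
\end{lemma}

\begin{proof}
The module $A\otimes\Q$ is a sum of modules $\Q[t,t^{-1}]/(f^n)$, where $f$ is an irreducible factor
of $\Delta$. Project to a summand in which $x$ survives, lower $n$ as long as $x$ survives, and clear
denominators. This gives a homomorphism $A\to\La/(f^n)$ which sends $x$ to $cf^{n-1}$ with $f\nmid c$.
The ideal $(c,f)$ of $\La$ contains a non--zero integer, and we exclude the primes dividing it.

If $p\mid R_k(f)$, there are a $k$--th root of unity $\zeta$ and a prime $\pp$ of $\Z[\zeta]$ above
$p$ with $f(\zeta)\in\pp$. We have $f(\zeta)\neq0$ and $c(\zeta)\notin\pp$. Since $\Z[\zeta]_\pp$ is a
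discrete valuation ring, $c(\zeta)f(\zeta)^{n-1}$ is non--zero in the finite $p$--group
$\Z[\zeta]_\pp/(f(\zeta)^n)$. The map from $A$ to this group factors through $A/(t^k-1)A$.
\end{proof}

Condition (1) can often be read off from the roots of $\Delta$. A \emph{root group} of $\Delta$ is a
subgroup of $\C^*$ obtained by choosing one root $\omega_f$ of each irreducible factor $f$ and taking
the group they generate.

\begin{proposition}\label{rootprop}
\begin{enumerate}
\item[(a)] If $g$ is unbounded, then the torsion subgroup of some root group is trivial or has prime
power order.
\item[(b)] If some root group is infinite cyclic, then $g(k)\to\infty$ as $k$ runs through the prime
powers. If some root group has rank one and its torsion subgroup is a $q$--group, $q$ prime, then
$g(q^r)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the splitting field of $\Delta$.

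(a) By lemma \ref{boundedlemma} there are arbitrarily large primes $p$ which divide some $g(k)$.
Choose a prime $\pp$ of $F$ above such a $p$. Each $f$ has a root with $\omega_f^k\equiv1$ modulo
$\pp$. The image of the corresponding root group in the residue field is killed by the prime power
$k$. For large $p$ the roots of unity of $F$ inject into the residue field.

(b) Write the root group as $T\times\gamma^\Z$ with $T$ finite, and let $k$ be a multiple of $|T|$.
Let $\Sigma$ be any finite set of places of $F$ which contains the infinite ones and outside of which
all the $\omega_f$ are units. The equation $u+v=1$ has only finitely many solutions in $\Sigma$--units
(cf.\ \cite[chapter 8]{La83}). So for all large $k$ some prime $\pp\notin\Sigma$ divides $1-\gamma^k$.
Then $\omega_f^k\equiv1$ modulo $\pp$ for all $f$, and the rational prime below $\pp$ divides $g(k)$.
Since $\Sigma$ can be taken arbitrarily large, the claim follows.
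\end{proof}

\begin{remark}
\begin{enumerate}
\item A cyclotomic factor $\Phi_n$ of $\Delta$ has $n$ divisible by two different primes. So $g$ is
bounded whenever $\Delta$ has a cyclotomic factor.
\item Let $\Delta=f(t)f(t^{-1})$ with $f=(4t-3)(4t^2-6t+3)$. This is the polynomial of a ribbon knot
\cite{T59}. It is square--free and has no roots on the unit circle. The roots $\omega_1=3/4$ and
$\omega_2=(3\pm\sqrt{-3})/4$ of the two factors satisfy $\omega_2^2/\omega_1=e^{\pm\pi i/3}$. So every
root group contains an element of order six. Hence $g$ is bounded, and statements (2), (3) and (4) of
theorem \ref{mainthm} are all false.
\item For $f=(t-2)(2t-3)$ we get $g(k)=\gcd(2^k-1,3^k-1)$. If $q$ and $p=2q+1$ are prime and
$p\equiv23\bmod24$, then $2$ and $3$ are squares modulo $p$, so $p\mid g(q)$. Thus the usual
conjectures on Sophie Germain primes imply that $g$ is unbounded, but we know of no unconditional
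proof. By theorem \ref{mainthm} the topological question for this polynomial is equivalent to this
arithmetic one.
\end{enumerate}
\end{remark}

\subsection{Proof of the vanishing statements}
For a submodule $N\subset H$ and $u\in\La$ write $(N:u)=\{h\in H\mid uh\in N\}$. The next proposition
shows that (1) implies (2), (3) and (4) in theorem \ref{mainthm}. Together with proposition
\ref{rootprop} (b) it also proves corollary \ref{maincor}.

\begin{proposition}\label{vanishingprop}
Let $K$ be a knot and let $k_i$ be prime powers with $g(k_i)\to\infty$.
\begin{enumerate}
\item[(a)] If $K$ has zero Gilmer obstruction with metabolizer $P$, then $\rho_K(N)=0$ for every
saturated $N\supset P$. In particular $K$ has zero metabelian $L^2$--obstruction.
\item[(b)] If $K$ has zero Casson--Gordon obstruction in the degrees $k_i$, then there is a saturated
isotropic submodule $N$ with $\rho_K((N:u))=0$ for all $u\in\La$. In particular $\rho_K(N)=0$.
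\item[(c)] If in {\rm(b)} the knot is algebraically slice and $H_\Q$ is cyclic, then $K$ has zero
metabelian $L^2$--obstruction.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_i$ be the largest prime factor of $g(k_i)$. Both $p_i$ and $k_i$ tend to infinity, and we may
discard finitely many $i$. We apply theorem \ref{approxthm} with transcendental $z_i$.

(a) Let $N_i$ be the kernel of the map from $H$ to the $p_i$--primary part of $(H/N)/(t^{k_i}-1)$.
Lemma \ref{separationlemma} shows that $N_i\to N$. The characters of $H/N_i$ have $p_i$--power order
and vanish on $P$, so all terms in theorem \ref{approxthm} are zero. For the last statement note that
$x^\perp\supset P$ for all $x\in P\otimes\Q$.

(b) Let $N_i$ be the kernel of the map from $H$ to the $p_i$--primary part of $H_{k_i}/P_{k_i}$. As
$H$ is countable, we can pass to a subsequence such that $N_i\to N$ for some submodule $N$. Since
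$H/N_i$ is a $p_i$--group and $p_i\to\infty$, the submodule $N$ is saturated.

Let $x,y\in N$. For large $i$ the $p_i$--primary components of $x$ and $y$ in $H_{k_i}$ lie in
$P_{k_i}$. Hence the $p_i$--primary components of all the numbers $\lambda_{k_i}(x,t^jy)$ vanish. By
\eqref{linking}, and by lemma \ref{separationlemma} applied to $\Delta^{-1}\La/\La$, we get
$\Bl(x,y)=0$. So $N$ is isotropic.

Finally $(N:u)$ is saturated, $(N_i:u)\to(N:u)$ and $(N_i:u)\supset N_i$. Again all terms in theorem
\ref{approxthm} are zero.

(c) Let $P'\subset H_\Q$ be a metabolizer. Then $P_\Q=N_\Q+(P'\cap N_\Q^\perp)$ is a metabolizer,
since
\[
P_\Q^\perp=N_\Q^\perp\cap(P'+N_\Q)=P_\Q.
\]
For $x\in P_\Q$ we have $x^\perp\supset N$. Every submodule of the cyclic torsion module $H_\Q/N_\Q$
is the kernel of multiplication by some $u\in\La$. Thus $x^\perp=(N:u)$, and $\rho_K(x^\perp)=0$ by
(b).
\end{proof}

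\section{Knots with zero Casson--Gordon obstruction}\label{sectionexamples}

\subsection{A surgery construction}
Write $[h]$ for the element of the group ring $\Z[H]$ given by $h\in H$, and put
$Q(h)=2-[h]-[-h]$. Characters extend to $\Z[H]$, and $\chi(Q(h))=|1-\chi(h)|^2$. Integrals over
character groups are taken with respect to the Haar probability measure. The following lemma adapts
Levine's realization of Alexander polynomials \cite{L65} to the metabelian cover.

\begin{lemma}\label{surgerylemma}
Let $K$ be a knot and $\epsilon=\pm1$. Let $D\in\Z[H]$ have augmentation $1$ and be invariant under
$[h]\mapsto[-h]$. Then there are a knot $K'$ and an isometry between the Blanchfield pairings of $K$
and $K'$ such that
\begin{align*}
\eta_{K'}(k,z,\chi)&=\eta_K(k,z,\chi)+\epsilon\sum_{j=0}^{k-1}\big(\sgn\chi(t^jD)-1\big),\\
\rho_{K'}(N)&=\rho_K(N)+\epsilon\int_{\widehat{H/N}}\big(\sgn\chi(D)-1\big)\,d\chi
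\end{align*}
for all $(k,z,\chi)$ and all saturated $N$.
\end{lemma}

\begin{proof}
As $H$ has no elements of order two, we can write $\epsilon D=\epsilon+\sum_i\epsilon_iQ(h_i)$ with
$\epsilon_i=\pm1$. Represent the $h_i$ by the loops of a bouquet of circles in $S^3\setminus K$. After
changing crossings of the bouquet with itself, it is unknotted in $S^3$. In a regular neighborhood of
the bouquet take an untwisted Whitehead double of each loop, and let $U$ be their connected sum, formed
in the standard way at the vertex. Then $U$ is unknotted in $S^3$. Undoing the clasps gives a
null--homotopy of $U$ in $S^3\setminus K$, with one double point for each $i$ and with double point
loop $h_i$. We choose the clasps so that the signs of the double points are $-\epsilon_i$.

Surgery on $U$ with framing $\epsilon$ gives $S^3$ again and turns $K$ into a knot $K'$. The trace of
the surgery is a cobordism $W\simeq M_K\vee S^2$ from $M_K$ to $M_{K'}$, with $\sign(W)=\epsilon$. The
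core of the handle and the null--homotopy form an immersed sphere. Its equivariant intersection number
with itself is $-\sum_i\epsilon_i([h_i]+[-h_i])$ plus an integer, and it has augmentation $\epsilon$.
So it equals $\epsilon D$.

The image of $\epsilon D$ in $\La$ is the unit $\epsilon$. Thus in the infinite cyclic cover we do
surgery on null--homologous curves with equivariant linking number $\epsilon$. This preserves the
Alexander module, and it changes equivariant linking numbers only by elements of $\La$. Hence it
preserves the Blanchfield pairing. With any of our coefficient systems the intersection form of $W$ is
the sum of a zero form and the form $\epsilon D$. The matrix $\alpha_{(k,z,\chi)}(D)$ is diagonal with
entries $\chi(t^jD)$. The $L^2$--signature of $D$ over $\Z\ltimes H/N$ equals that over the subgroup
$H/N$, which is $\int\sgn\chi(D)\,d\chi$. Both formulas follow.
\end{proof}

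\subsection{End of the proof of theorem \ref{mainthm}}\label{sectionnecessity}
Assume that $g$ is bounded. We construct one knot which violates (2), (3) and (4). Start with a ribbon
knot $K_0$ with the given pairing. Let $\mathcal S$ be the finite set of primes which divide some
$g(k)$. By lemma \ref{boundedlemma} there is an integer $e\geq1$ which kills the $p$--primary part of
$H_k$ for all $p\in\mathcal S$ and all prime powers $k$.

For an irreducible factor $f$ of $\Delta$ let $V_f\subset H_\Q$ be the sum of the primary parts for
$f(t)$ and $f(t^{-1})$. The distinct $V_f$ form an orthogonal decomposition of $H_\Q$. Choose a finite
set $X_f$ of generators of the module $e(V_f\cap H)$. Let $s$ be the number of irreducible factors, and
put
\[
D=1-2s^{2s}\prod_f\sum_{h\in X_f}Q(h).
\]
Let $K$ be obtained from $K_0$ by applying lemma \ref{surgerylemma} $n$ times with this $D$ and
$\epsilon=1$. Here $n$ is chosen larger than all the numbers $|\rho_{K_0}(N)|$.

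Let $k$ be a prime power and let $\chi$ be a character of $H_k$ of $p$--power order. If
$p\in\mathcal S$, then $\chi$ is trivial on $eH$. Otherwise $p\nmid R_k(f)$ for some $f$. Then the
image of $V_f\cap H$ in $H_k$ has order prime to $p$, so $\chi$ is trivial on $V_f\cap H$. In both
cases $\chi(t^jD)=1$ for all $j$, and $\eta_K(k,z,\chi)=\eta_{K_0}(k,z,\chi)$. Therefore $K$ has zero
Casson--Gordon obstruction and zero Gilmer obstruction.

Now let $N$ be saturated and suppose that $N_\Q$ contains none of the $V_f$. For each $f$ some
$h_f\in X_f$ has infinite order in $H/N$. For $\chi\in\widehat{H/N}$ the value $\chi(h_f)$ is then
uniformly distributed on $S^1$. So $|1-\chi(h_f)|<1/s$ has probability at most $1/(2s)$. With
probability at least $1/2$ this happens for no $f$, and then $\chi(D)<0$. We conclude that
\[
\rho_K(N)\leq\rho_{K_0}(N)-n<0.
\]
This applies to every isotropic $N$, since $\Bl$ is non--singular on $V_f$. Moreover every metabolizer
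of $H_\Q$ is the sum of metabolizers of the $V_f$. So it contains an element $x$ with non--zero
component in each $V_f$, and the estimate applies to $N=x^\perp$. This proves theorem \ref{mainthm}.
\qed

\subsection{Proof of theorem \ref{examplethm}}
Let $E=\Q(\sqrt5)$, $\phi=(1+\sqrt5)/2$ and $\OO=\Z[\phi]$, and write a bar for the Galois
conjugation. Let $J$ be the figure--eight knot. Its Alexander module is $\OO$ with $t=\phi^2$, so that
$\bar t=t^{-1}$. The manifold $M_J$ is the mapping torus of multiplication by $t$ on
$(\OO\otimes\R)/\OO$. Multiplication by $-1$ and by $\phi$ on the fibers are diffeomorphisms of $M_J$.
The first one preserves the orientation, and the second one reverses it because $\phi\bar\phi=-1$.
Hence
\begin{equation}\label{symmetry}
\eta_J(k,z,\chi^{-1})=\eta_J(k,z,\chi),\qquad\eta_J(k,z,\chi\circ\phi)=-\eta_J(k,z,\chi).
\end{equation}

Let $K_0=J\#-J$, which is a sum of two figure--eight knots. Then $H=\OO\oplus\OO$, and $\Bl$ is a
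non--zero multiple of the hermitian form $x\bar x'-y\bar y'$. Condition (1) holds by proposition
\ref{rootprop} (b). For $z^k\neq1$ we have
\begin{equation}\label{additivity}
\eta_{K_0}(k,z,(\chi_1,\chi_2))=\eta_J(k,z,\chi_1)-\eta_J(k,z,\chi_2).
\end{equation}
Similarly $\rho_{K_0}(N)=\rho_J(0)-\rho_J(0)=0$ if $N$ meets both summands trivially. To see this,
glue $M_J\times I$ and $-M_J\times I$ along the surgery solid tori. The result is a cobordism to
$M_{K_0}$ over $G$. In each coefficient system used here the first homology of the solid torus
vanishes or injects. So the second homology comes from the boundary, and all signatures are zero.

Define automorphisms of $H$ by
\[
a(x,y)=(\phi x,-\phi y),\qquad b(x,y)=(-y,x).
\]
They satisfy $a^2=t$, $b^2=-1$ and $ab=-ba$, and both change the sign of $\Bl$. By lemma
\ref{boundedlemma} we can pick $e\geq1$ which kills the $2$--primary and the $5$--primary part of $H_k$
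for all prime powers $k$. Put
\[
h_1=e(1,1),\qquad h_2=e(\sqrt5,-\sqrt5),\qquad D=(1-4Q(h_1))(1-Q(h_2)).
\]
We obtain $K$ from $K_0$ by applying lemma \ref{surgerylemma} to $D$ and $abD$ with $\epsilon=1$, and
to $aD$ and $bD$ with $\epsilon=-1$. With
\[
\Psi(\chi)=\sgn\chi(D)-\sgn\chi(aD)-\sgn\chi(bD)+\sgn\chi(abD)
\]
we get
\[
\eta_K(k,z,\chi)=\eta_{K_0}(k,z,\chi)+\sum_{j=0}^{k-1}\Psi(\chi\circ t^j),\qquad
\rho_K(N)=\rho_{K_0}(N)+\int_{\widehat{H/N}}\Psi .
\]
The element $D$ is invariant under $-1$, and $a$ and $b$ generate a Klein four group modulo
$\pm t^\Z$. Together with \eqref{symmetry} and \eqref{additivity} this shows that
\begin{equation}\label{antisymmetry}
\eta_K(k,z,\chi\circ c)=-\eta_K(k,z,\chi)\qquad\text{for }c\in\{a,b\}\text{ and }z^k\neq1.
\end{equation}

\begin{claim}
The knot $K$ has zero Casson--Gordon obstruction.
\end{claim}

\begin{proof}
Let $k$ be a prime power. We choose a metabolizer in the $p$--primary part $A$ of $H_k$ for each prime
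$p$ separately.

For $p=2$ and $p=5$ take the diagonal. A character of $A$ which vanishes on it has the form
$(\chi_1,\chi_1^{-1})$, so its invariant for $K_0$ is zero. It is trivial on $eH$, so the terms
$\Psi(\chi\circ t^j)$ are zero as well.

Now let $p\neq2,5$ and $A\neq0$. We show that $c^2=t^{2j}$ on $A$ for some $c\in\{a,b\}$ and some $j$.
If $k$ is odd, take $c=a$ and $2j=k+1$. Suppose that $k$ is a power of $2$, and let $\pp$ be a prime of
$\OO$ above $p$ which contains $t^k-1$. The norms of $t-1$ and $t+1$ are $-1$ and $5$. So the order of
$t$ modulo $\pp$ is of the form $4j$. Since $\bar t=t^{-1}$, it is the same modulo $\bar\pp$. The
polynomial $t^k-1$ is separable modulo $p$, so $(t^k-1)/(t^{2j}+1)$ is a unit at both primes. Hence
$t^{2j}=-1=b^2$ on $A$.

Thus $\iota=ct^{-j}$ is a $\La$--linear involution of $A$ which changes the sign of $\lambda_k$. As $p$
is odd, $A$ is the sum of the two eigenspaces of $\iota$, and both are isotropic. So both are
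metabolizers, and we take the one for the eigenvalue $-1$. A character of $A$ which vanishes on it
satisfies $\chi\circ\iota=\chi$, that is, $\chi\circ c=\chi\circ t^j$. By \eqref{antisymmetry} the
number $\eta_K(k,z,\chi)$ equals its own negative.
\end{proof}

\begin{claim}
We have $\rho_K(N)\neq0$ for every metabolizer $N$ of $\Bl$.
\end{claim}

\begin{proof}
The metabolizers of $H_\Q=E^2$ are the isotropic lines over $E$. By Hilbert's theorem 90 each of them
is spanned by a vector $(w,\bar w)$, and $w=m+n\sqrt5$ is unique up to a rational factor. So the
metabolizers are
\[
N_{m:n}=H\cap E\,(mh_1+nh_2),\qquad(m:n)\in\mathbb P^1(\Q).
\]
They meet both summands trivially, so $\rho_{K_0}(N_{m:n})=0$. A direct calculation gives
$aN_{m:n}=N_{5n:m}$ and $bN_{m:n}=N_{-5n:m}$. The squares of $a$, $b$ and $ab$ are scalars, so these
maps act as involutions on the set of metabolizers.

Let $m$ and $n$ be coprime. The relations between $h_1$ and $h_2$ in $H/N_{m:n}$ are the multiples of
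$mh_1+nh_2=0$. Hence $(\chi(h_1),\chi(h_2))$ is distributed like $(e^{2\pi inx},e^{-2\pi imx})$ with
$x$ uniform in $\R/\Z$. Define $\theta\in(0,1/2)$ by $\sin\pi\theta=1/4$. Then $1/30<\theta<1/12$.
Moreover $\theta$ is irrational, since $2\cos2\pi\theta=7/4$ is not an algebraic integer. Write
$\|x\|$ for the distance from $x$ to $\Z$, and put
\[
s_1(x)=\sgn(\theta-\|x\|),\qquad s_2(x)=\sgn(\tfrac16-\|x\|).
\]
The integral of $\sgn\chi(D)$ over $\widehat{H/N_{m:n}}$ is
\[
I(m:n)=\int_0^1s_1(nx)s_2(mx)\,dx .
\]
It does not depend on the signs of $m$ and $n$. Therefore
\[
\rho_K(N_{m:n})=2\big(I(m:n)-I(5n:m)\big).
\]
We have $I(1:0)=-1/3$ and $I(0:1)=4\theta-1$, which settles the case $mn=0$.

Now let $m,n\geq1$. The integrand jumps at the points $(j\pm\theta)/n$ and $(j\pm\frac16)/m$, so
$I(m:n)\in\Q+\Q\theta$. The coefficient of $\theta$ is
\[
\frac4n\sum_{j=0}^{n-1}s_2\Big(\frac{m(\theta+j)}n\Big)=8\nu(m:n)-4,
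\]
where $\nu(m:n)$ is the proportion of the $n$ points $x=(m\theta+j)/n$, $0\leq j<n$, with
$\|x\|<1/6$. It is enough to show that $\nu(m:n)\neq\nu(5n:m)$.

Write $(5n:m)=(m':n')$ in lowest terms. Then $n'$ is $m$ or $m/5$, so it is coprime to $n$. If the two
proportions are equal, they must therefore be integers. But $0<\nu(m:n)<1$ for $n\geq3$, and similarly
for $n'$. So $n,n'\leq2$. This leaves the three pairs
\[
\{(1:1),(5:1)\},\qquad\{(2:1),(5:2)\},\qquad\{(1:2),(10:1)\}.
\]
From $1/30<\theta<1/12$ we get $\nu(1:1)=1$ and $\nu(5:1)=0$ for the first pair, and $\nu(2:1)=1$ and
$\nu(5:2)\leq1/2$ for the second. For the third pair $\nu(1:2)=1/2$ is not an integer.
\end{proof}

Every non--zero element $x$ of a metabolizer $N$ has $x^\perp=N$. So $K$ has non--zero metabelian
$L^2$--obstruction, and theorem \ref{examplethm} is proved. \qed

\begin{remark}
Theorem \ref{mainthm} leaves open which non--cyclic pairings with $g$ unbounded satisfy statement (4).
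The example above depends on the special symmetries $a$ and $b$, and we do not claim that (4) fails for
all of them.
\end{remark}

\end{document}
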